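\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{{\bf M}}
\newcommand{\NN}{{\bf N}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ngklt}{Ngklt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Semi-ampleness of NQC generalized pairs via norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

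\begin{abstract}
We give a short proof of a theorem of Liu and Xie: an NQC generalized log canonical pair that can be completed to a log Calabi--Yau fibration has a good minimal model or a Mori fiber space. In place of Koll\'ar's gluing theory, we glue sections on the non-klt locus with the norm of a finite extension of function fields. The existence of minimal models and termination with scaling come out of the same induction, without the theory of log abundant pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\Cc$.

The \emph{generalized pairs} (\emph{g-pairs}) of Birkar and Zhang describe, among other things, the base of a log Calabi--Yau fibration. Their minimal model program was set up in \cite{BZ16,HL22} for gklt and $\Qq$-factorial gdlt g-pairs, and in \cite{HaL23} for $\Qq$-factorial NQC glc g-pairs. Liu and Xie constructed flips without $\Qq$-factoriality by means of the following theorem, which extends results of Birkar, Hacon--Xu and Hashizume on usual pairs \cite{Bir12,HX13,Has19}. Our purpose is to give a simpler proof of all three of its parts.

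\begin{thm}[{\cite[Theorem 1.1]{LX23}}]\label{thm: main}
Let $(X,B,\Mm)/Z$ be an NQC glc g-pair. Suppose that there is an $\Rr$-divisor $A\geq 0$ for which $(X,B+A,\Mm)$ is glc and $K_X+B+A+\Mm_X\sim_{\Rr,Z}0$. Then:
\begin{enumerate}
\item There is a g-pair $(Y,B_Y,\Mm)/Z$ which is a log minimal model or a Mori fiber space of $(X,B,\Mm)/Z$.
\item On any such model, $K_Y+B_Y+\Mm_Y$ is semi-ample$/Z$ as soon as it is nef$/Z$.
\item When $(X,B,\Mm)$ is $\Qq$-factorial gdlt, every $(K_X+B+\Mm_X)$-MMP$/Z$ with scaling of an ample$/Z$ $\Rr$-divisor is finite.
\end{enumerate}
\end{thm}

We know of two earlier proofs. In \cite{LX23}, parts (1) and (3) are quoted from \cite{LX25}. That paper builds on the MMP for log abundant g-pairs \cite{Has22}, and through it on the ACC for glc thresholds and the global ACC. Part (2) is obtained by carrying Koll\'ar's gluing theory \cite{Kol13} over to g-pairs. This involves $\mathbb P^1$-links, hereditarily normal and semi-normal stratifications, and geometric quotients by finite equivalence relations. The recent proof of Hu and Liu \cite{HuL26} avoids the ACC theorems and removes the NQC hypothesis from the existence statement, but it also rests on Koll\'ar's gluing theory.

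Our argument involves no equivalence relations, quotients, $\mathbb P^1$-links, log abundance, weak semistable reduction or quasi-log schemes. What it quotes is listed in Section \ref{sec: prelim}: the klt theory of \cite{BCHM10}, Kawamata--Viehweg vanishing, adjunction and the basic MMP for $\Qq$-factorial gdlt g-pairs, and the canonical bundle formula. These results are older than \cite{LX23,LX25}, and the proof in \cite{LX23} needs them too.

We prove Theorem \ref{thm: main} by induction on the dimension, together with the following statement about the base alone. The case of one exceptional divisor is \cite[Theorem 1.7]{LX23}.

\begin{thm}\label{thm: blowup}
Let $(Z,\Delta,\Mm)/Z$ be an NQC glc g-pair. Let $G_1,\dots,G_r$ be distinct prime divisors over $Z$ with log discrepancies $a(G_i,Z,\Delta,\Mm)<1$, and let $d_1,\dots,d_r$ be positive real numbers. Then there are a projective birational morphism $Y\to Z$ from a normal variety and an $\Rr$-Cartier $\Rr$-divisor $D\geq0$ on $Y$ such that
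\begin{enumerate}
\item $-D$ is ample$/Z$,
\item $\mult_{G_i}D\geq d_i$ for every $i$, and
\item each component of $D$ is some $G_i$, and its coefficient is $d_i$.
\end{enumerate}
\end{thm}

The existence of flips is the case in which no $G_i$ is exceptional.

\begin{cor}[{\cite[Theorem 1.2]{LX23}}]\label{cor: flip}
Every flipping contraction of an NQC glc g-pair has a flip.
\end{cor}

\begin{rem}
The step that we believe to be new is the norm argument of Section \ref{sec: norm}. Its closest ancestor is Fujino's method of admissible sections \cite{Fuj00,FG14}, in which sections are built stratum by stratum and made invariant by taking products over a finite group. That method needs the finiteness of \textbf{B}-representations, which is false for g-pairs \cite[Example 2.3]{LX23}. For usual semi-dlt pairs, Landi \cite{Lan26} has proved finite generation theorems without Koll\'ar's gluing theory, using invariants of finite groups together with \cite{FG14,HX13}.

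The remaining steps adapt known arguments. Scaling by the negative of the reduced boundary and contracting very exceptional divisors are techniques of Birkar \cite{Bir12}. Special termination is due to Shokurov; we follow \cite{Fuj07,Bir12,HL22}. The sources of the lemmas on connectedness are indicated where they occur. We do not reprove the non-NQC results of \cite{HuL26}, nor \cite[Theorems 1.3 and 1.6]{LX23}.
\end{rem}

\noindent\textit{Structure of the paper}. Section \ref{sec: idea} explains the idea, and Section \ref{sec: prelim} states the results that we quote. Sections \ref{sec: conn} and \ref{sec: norm} prove semi-ampleness on the reduced boundary. Section \ref{sec: special} treats special termination, and Section \ref{sec: proof} closes the induction.

\section{Idea of the proof of Theorem \ref{thm: main}}\label{sec: idea}

The log canonical divisor in Theorem \ref{thm: main} is equivalent over $Z$ to $-A$. Sections of its multiples are therefore \emph{functions} that vanish to prescribed orders along the components of $A$. We use this fact twice.

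First, these functions come from the base, so only the valuations that the components of $A$ induce on the base matter. With the canonical bundle formula, this reduces Theorem \ref{thm: main} to Theorem \ref{thm: blowup}, where $X\to Z$ is birational. Put $P=\lfloor B\rfloor$ on a gdlt model. For $t>0$ the divisor $-(A+tP)$ is covered by \cite{BCHM10}, and all obstructions to letting $t\to0$ lie on $P$. Special termination removes the obstruction to nefness. It remains to pass from semi-ampleness on each stratum of $P$, known by induction, to semi-ampleness on $P$.

Here we use the fact again. Let $S$ and $T$ be strata with the same image $V\subset Z$. Pluricanonical forms on $S$ and $T$ are compared through chains of residue maps, and different chains may give different answers. The finiteness theorems of gluing theory serve to control this ambiguity. Functions can be compared directly: we require that both come from one rational function on $V$. Any section $s$ on $S$ produces such a function, namely its norm to $\Cc(V)$. We must check that the norm vanishes to the right order on $T$ and takes the right values on the smaller strata. Both properties are read off from the product formula \eqref{eq: product}.

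\section{Preliminaries}\label{sec: prelim}

Our terminology is that of \cite{KM98,BCHM10}, and of \cite{HaL23} for g-pairs. All g-pairs are NQC and live on normal quasi-projective varieties. Log minimal models and Mori fiber spaces are meant in the sense of Birkar--Shokurov: they may extract divisors, which enter the boundary with coefficient one. By the negativity lemma, any two log minimal models of a g-pair are crepant to each other (cf.\ \cite[Remark 2.7]{Bir12}).

We write $a(E,X,B,\Mm)$ for the log discrepancy. We do not count $X$ as a glc center, and $\Ngklt(X,B,\Mm)$ is the union of the glc centers of a glc g-pair. For an $\Rr$-Cartier $\Rr$-divisor $D$, we let $\overline D$ be the b-divisor of its pullbacks, and $\mult_GD$ the coefficient of $\overline D$ at $G$. A \emph{glc crepant log structure} is a contraction $f\colon(X,\Delta,\Mm)\to Z$ from a glc g-pair$/Z$ with $K_X+\Delta+\Mm_X\sim_{\Rr,Z}0$. A closed subset of $X$ is \emph{vertical} if it does not dominate $Z$. Recall that if $D\geq0$ and $-D$ is nef over the base of a contraction, then $\Supp D$ is a union of fibers.

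\subsection{Strata and adjunction}\label{subsec: strata}

A glc g-pair $(X,B,\Mm)$ is \emph{gdlt} if, at the generic point of each glc center, $(X,B)$ is log smooth and has this center as an lc center. Suppose that $(X,B,\Mm)$ is $\Qq$-factorial gdlt. Its \emph{strata} are $X$ and the glc centers. For a stratum $S$, let $\partial S$ be the union of the strata properly contained in $S$; thus $\partial X=\lfloor B\rfloor$.

The pair $(X,B)$ is dlt with the same centers. Hence the strata are normal, and the intersection of two of them is a union of strata \cite[Theorem 4.16]{Kol13}. Repeated divisorial adjunction gives a gdlt g-pair on each stratum, with
$$K_S+B_S+\Mm^S_S=(K_X+B+\Mm_X)|_S.$$
It has the following properties; see \cite[Definition 4.7, Remark 4.8, Proposition 4.9]{BZ16} and \cite[Section 2]{HL22}.
\begin{itemize}
\item Its glc centers are the strata properly contained in $S$, as one sees by computing adjunction on a log resolution.
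\item If $C\geq0$ and $(X,B+C,\Mm)$ is glc, then $\Supp C$ contains no stratum and $(S,B_S+C|_S,\Mm^S)$ is glc.
\item The coefficients of $B_S$ lie in a DCC set that depends only on $\dim X$, the coefficients of $B$, and the coefficients in an expression of $\Mm$ as a positive combination of nef b-Cartier b-divisors.
\end{itemize}

\subsection{Minimal model program}

\begin{thm}[{\cite[Lemma 4.4]{BZ16}, \cite[Section 3, Theorem 4.1]{HL22}}]\label{thm: scaling}
Let $(X,B,\Mm)/Z$ be $\Qq$-factorial gdlt. Let $C\geq0$ be such that $(X,B+C,\Mm)$ is glc and $K_X+B+C+\Mm_X$ is nef$/Z$. Then one can run a $(K_X+B+\Mm_X)$-MMP$/Z$ with scaling of $C$, and its steps preserve the $\Qq$-factorial gdlt property. Suppose that such an MMP is infinite, with scaling numbers $\lambda_i$.
\begin{enumerate}
\item If $\lambda_i\to0$, then $K_X+B+\Mm_X$ is pseudo-effective$/Z$ and $(X,B,\Mm)/Z$ has no log minimal model.
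\item If $C$ is ample$/Z$, then $\lambda_i\to0$.
\end{enumerate}
\end{thm}

Given a contraction $X\to Y$, a divisor $E\geq 0$ on $X$ is \emph{very exceptional} over $Y$ if it is vertical and every prime divisor on $Y$ is the image of a prime divisor not contained in $\Supp E$.

\begin{thm}[{\cite[Proposition 3.8]{HL22}, after \cite{Bir12}}]\label{thm: very exc}
Let $(X,B,\Mm)/Y$ be $\Qq$-factorial gdlt, with $K_X+B+\Mm_X\sim_{\Rr,Y}E\geq0$ and $E$ very exceptional over $Y$. Then an MMP$/Y$ with scaling of an ample divisor terminates with a model on which the strict transform of $E$ is zero.
\end{thm}

Applied to a log resolution, this gives \emph{gdlt modifications}. More generally, given a glc g-pair and finitely many divisors over it of log discrepancy $<1$, there is a crepant $\Qq$-factorial gdlt model on which these divisors appear and whose other exceptional divisors are glc places (cf.\ \cite[Lemma 4.5]{BZ16}).

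\begin{thm}\label{thm: klt}
Let $f\colon X\to Z$ be birational and $(X,B,\Mm)/Z$ a $\Qq$-factorial gklt g-pair. Put $L=K_X+B+\Mm_X$.
\begin{enumerate}
\item If $L$ is nef$/Z$, then it is semi-ample$/Z$.
\item Every $L$-MMP$/Z$ with scaling of a semi-ample$/Z$ divisor terminates.
\item If $B$ moves in a compact segment of gklt boundaries, then finitely many birational contractions of $X$ supply log minimal models$/Z$ for all of them.
\item $R^1f_*\Oo_X(N)=0$ for every integral Weil divisor $N$ such that $N-L$ is nef$/Z$.
\end{enumerate}
\end{thm}

Indeed, every divisor is big$/Z$ here. Kodaira's lemma, applied to $\Mm$ on a resolution, gives a klt pair $(X,\Gamma)$ with $K_X+\Gamma\sim_{\Rr,Z}L$. The four statements are then \cite[Theorem 3.9.1, Corollaries 1.4.2 and 1.1.5]{BCHM10} and Kawamata--Viehweg vanishing.

\begin{thm}[{cf.\ \cite[Proposition 3.16]{HL22}}]\label{thm: cone}
Let $(X,\Delta,\Mm)\to Z$ be a glc crepant log structure with $X$ $\Qq$-factorial klt. The divisors $D\geq0$ with $\Supp D\subset\Supp\Delta$ and $-D$ nef$/Z$ form a rational polyhedral cone.
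\end{thm}

The cited proposition says that, as the coefficients of the boundary and of the nef part vary in a rational box, the glc g-pairs on $X$ with nef$/Z$ log canonical divisor form a rational polytope. The directions $-D$ above form the part of its tangent cone at $(\Delta,\Mm)$ in which $\Mm$ is fixed and $\Delta$ decreases.

\subsection{Canonical bundle formula}

Let $X\to Z$ be a contraction and $E$ a prime divisor over $X$ with vertical center. The restriction of $\ord_E$ to $\Cc(Z)$ is $e_E\ord_{G(E)}$, for a positive integer $e_E$ and a prime divisor $G(E)$ over $Z$ (cf.\ \cite[Lemma 2.45]{KM98}).

\begin{thm}[{\cite[Theorem 2.23]{JLX22}; see also \cite{Fil20}, \cite[Theorem 2.20]{FS23}}]\label{thm: cbf}
Let $(X,\Delta,\Mm)\to Z$ be a glc crepant log structure. Then there is an NQC glc g-pair $(Z,\Delta_Z,\NN)/Z$ such that, for every prime divisor $G$ over $Z$,
$$a(G,Z,\Delta_Z,\NN)=\min_{G(E)=G}\frac{a(E,X,\Delta,\Mm)}{e_E}.$$
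In particular, its glc centers are the images of the vertical glc centers of $(X,\Delta,\Mm)$.
\end{thm}

The right-hand side is the usual glc threshold of the pullback of $G$ over the generic point of $G$.

\section{Functions on the non-gklt locus}\label{sec: conn}

\emph{In Sections \ref{sec: conn}--\ref{sec: special} we fix $n\geq1$ and assume Theorem \ref{thm: main} in dimension $<n$.}

We begin with the vanishing argument behind the Koll\'ar--Shokurov connectedness theorem (cf.\ \cite[Theorem 5.48]{KM98}).

\begin{lem}\label{lem: KV}
Let $(Y,\Theta,\NN)/Y$ be glc, and let $\pi\colon Y'\to Y$ be a log resolution to which $\NN$ descends. Let $\Theta'$ be the crepant pullback of $\Theta$, and $\Sigma$ the sum of its components of coefficient one. Then $\Oo_Y\to\pi_*\Oo_\Sigma$ is surjective. In particular, $\Sigma\to\Ngklt(Y,\Theta,\NN)$ has connected geometric fibers.
\end{lem}

\begin{proof}
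The divisor $E=\Sigma-\lfloor\Theta'\rfloor$ is effective and exceptional, and has no component in common with $\Sigma$. We have $E-\Sigma\sim_{\Rr,Y}K_{Y'}+\{\Theta'\}+\NN_{Y'}$, so $R^1\pi_*\Oo_{Y'}(E-\Sigma)=0$ by Kawamata--Viehweg vanishing. Hence $\Oo_Y=\pi_*\Oo_{Y'}(E)$ surjects onto $\pi_*\Oo_\Sigma(E)$, and this map factors through the subsheaf $\pi_*\Oo_\Sigma$.
\end{proof}

Part (1) of the next lemma is a weak form of the connectedness principle of \cite{Bir24,FS23}. As in those papers we run an MMP, which the induction hypothesis provides. Part (2) expresses the semi-normality of the non-gklt locus (cf.\ \cite[Proposition 4.32]{Kol13}).

\begin{lem}\label{lem: descent}
Let $\psi\colon(S,\Theta,\Mm)\to Y$ be a glc crepant log structure such that $\dim S<n$ or $\psi$ is birational. Let $W=\Ngklt(S,\Theta,\Mm)$.
\begin{enumerate}
\item If a closed point $y$ lies in the image of a vertical glc center, then $W\cap\psi^{-1}(y)$ is connected.
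\item Suppose that $Y$ is affine and $W$ is vertical. Then every function $u\colon W(\Cc)\to\Cc$ that is regular on each irreducible component of $W$ is the pullback of a regular function on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem: KV}, applied on a common log resolution, we may replace $(S,\Theta,\Mm)$ with any crepant birational glc g-pair over $Y$. If $\psi$ is birational, we take $S=Y$ and are done.

Otherwise we may assume that $(S,\Theta,\Mm)$ is $\Qq$-factorial gdlt and that a vertical component $E$ of $\lfloor\Theta\rfloor$ meets $\psi^{-1}(y)$. The divisor $K_S+\Theta-E+\Mm_S\sim_{\Rr,Y}-E$ is pseudo-effective$/Y$. By Theorem \ref{thm: main}(3), an MMP$/Y$ for it ends with a model $S'$ on which $-E'$ is nef$/Y$, where primes denote strict transforms. The g-pair $(S',\Theta',\Mm)$ is crepant to $(S,\Theta,\Mm)$. Since $\overline{E'}\geq\overline E$, the divisor $E'$ meets the fiber over $y$, and so contains it. Thus $\Ngklt(S',\Theta',\Mm)$ contains this whole fiber, which is connected.

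(2) The fibers of $W\to Y$ are proper, and connected by (1). So $u$ is the pullback of a set-theoretic function $\bar u$ on $\psi(W)$. The graph of $\bar u$ is the union of the images of the components of $W$ in $Y\times\mathbb A^1$, so it is closed and proper over $Y$.

By Theorem \ref{thm: cbf}, $\psi(W)$ is the non-gklt locus of a glc g-pair on $Y$. Take $\pi$ and $\Sigma$ for this g-pair as in Lemma \ref{lem: KV}. Each component of $\Sigma$ is smooth, and the graph of $\bar u\circ\pi$ is proper and bijective over it. By Zariski's main theorem, $\bar u\circ\pi$ is regular on each component. As $\Sigma$ has simple normal crossings, $\bar u\circ\pi$ is regular on $\Sigma$. Now Lemma \ref{lem: KV} applies.
\end{proof}

\section{Gluing sections by norms}\label{sec: norm}

This section contains the main step of the paper.

\begin{thm}\label{thm: boundary}
Let $f\colon X\to Z$ be a projective birational morphism onto a normal affine variety of dimension $n$. Let $(X,B,\Mm)/Z$ and $A$ be as in Theorem \ref{thm: main}. Assume that $(X,B,\Mm)$ is $\Qq$-factorial gdlt, $A$ is a $\Qq$-divisor, and $-A$ is nef$/Z$. Then $-A$ is semi-ample on the reduced scheme $P=\lfloor B\rfloor$.
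\end{thm}

We keep these hypotheses throughout the section. The set $\Supp A$ is a union of fibers and contains no stratum. So the image of every stratum meets $Z^0=Z\setminus f(\Supp A)$, and over $Z^0$ we have $K_X+B+\Mm_X\sim_{\Rr,Z^0}0$.

Let $S\neq X$ be a stratum. By adjunction, $(S,B_S,\Mm^S)/Z$ and $A|_S$ satisfy the hypotheses of Theorem \ref{thm: main}. A gdlt modification of this g-pair is a log minimal model of it, so $-A|_S$ is semi-ample by induction. Fix a positive Cartier multiple $D$ of $A$ such that, for every stratum $S\neq X$,
$$\Oo_S(-D)\cong\psi_S^*\Oo_{Y_S}(1)$$
for a contraction $\psi_S\colon S\to Y_S$ over $Z$ and a very ample line bundle $\Oo_{Y_S}(1)$. Since $D$ contains no stratum, we regard sections of $\Oo_S(-mD)$ as regular functions on $S$. We say that a section \emph{generates at} $x$ if it generates $\Oo_S(-mD)$ there.

\subsection{Two consequences of connectedness}

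The first lemma will control the values of a norm. It is a form of \cite[Corollary 4.42]{Kol13} and \cite[Lemma 3.19]{LX23}, which are proved with $\mathbb P^1$-links.

\begin{lem}\label{lem: pieces}
Let $T'$ be a stratum and $z\in f(T')\cap Z^0$ a closed point. For every stratum $S$, each connected component $F$ of $S\cap f^{-1}(z)$ meets a stratum $T''\subset S$ with $f(T'')\subset f(T')$.
\end{lem}

\begin{proof}
Call such a pair $(S,F)$ a \emph{piece}, and call it \emph{good} if the conclusion holds for it. Order the finitely many pieces by inclusion of both entries. A piece above a good piece is good, and the largest piece $(X,f^{-1}(z))$ is good. So it suffices to show, by induction on $\dim S$, that every piece below a good piece $(S,F)$ is good.

This is clear if $f(S)\subset f(T')$. Otherwise $T''$ is a glc center of $(S,B_S,\Mm^S)$ that is vertical for the Stein factorization of $S\to Z$. By Lemma \ref{lem: descent}(1), applied over $Z^0$, the set $\partial S\cap F$ is connected. It is the union of the closed sets $F'$, taken over the pieces $(S',F')$ strictly below $(S,F)$, and one of these pieces is good.

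Suppose that two of them, $(S_1,F_1)$ and $(S_2,F_2)$, satisfy $F_1\cap F_2\neq\emptyset$. As $S_1\cap S_2$ is a union of strata, some piece lies below both. If $(S_1,F_1)$ is good, then this piece is good by induction, and hence so is $(S_2,F_2)$. By connectedness, all pieces below $(S,F)$ are good.
\end{proof}

The second lemma will control the order of vanishing of a norm. Let $\Omega$ be the algebraically closed field of Puiseux series over $\Cc$, with valuation $\ord$ and valuation ring $\Omega^\circ$. An \emph{arc} is a $\Cc$-morphism $\gamma\colon\Spec\Omega^\circ\to X$ whose generic point lies over $Z^0$. We write $\gamma(0)$ for the image of the closed point, and $\ord_\gamma D$ for the order of the pullback of a local equation of $D$.

\begin{lem}\label{lem: arcs}
If $\gamma$ and $\gamma'$ are arcs on $P$ with $f\circ\gamma=f\circ\gamma'$, then $\ord_\gamma D=\ord_{\gamma'}D$.
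\end{lem}

\begin{proof}
By properness, the arcs on $P$ over $f\circ\gamma$ correspond to the $\Omega$-points of the fiber $P_\Omega$ over the generic point of $f\circ\gamma$. This fiber is connected: apply Lemma \ref{lem: KV} to $(Z^0,f_*B,\Mm)$ and a log resolution that factors through $f^{-1}(Z^0)$.

On a component $S$ of $P$, the ideal $\Oo_S(-D)$ is generated by functions $g_1,\dots,g_l\in H^0(S,\Oo_S)$. So $\ord_\delta D=\min_i\ord(\delta^*g_i)$ for every arc $\delta$ on $S$. Each $g_i$ takes a single value on each connected component of the proper $\Omega$-scheme $S_\Omega$. Therefore $\ord_\delta D$ is constant on each member of a finite closed cover of $P_\Omega$, and so it is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm: boundary}}

\begin{proof}[Proof of Theorem \ref{thm: boundary}]
\textbf{Step 1}. We set up an induction over the images of the strata.

List the distinct images $V_1,\dots,V_N\subset Z$ of the strata other than $X$, in order of non-decreasing dimension. Let $\Ss_k$ be the set of strata whose image is one of $V_1,\dots,V_k$. It is closed under passing to smaller strata. An \emph{admissible section of degree $m$ on $\Ss_k$} is a family $\sigma=(\sigma_T)_{T\in\Ss_k}$, with $\sigma_T\in H^0(T,\Oo_T(-mD))$, such that
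\begin{enumerate}
\item[(a)] $\sigma_T|_{T'}=\sigma_{T'}$ whenever $T'\subset T$, and
\item[(b)] for each $i\leq k$ there is $u_i\in\Cc(V_i)$ such that $\sigma_T=f^*u_i$ whenever $f(T)=V_i$.
\end{enumerate}
These families form a vector space. In (a), equality as functions and equality as sections are equivalent, because $T'\not\subset\Supp D$.

We will prove the following statement by induction on $k$; it is empty for $k=0$.
\begin{quote}
$(*_k)$ For some $m>0$, and hence for all its multiples, the following holds. For every $T\in\Ss_k$ and $x\in T$, there is an admissible section $\sigma$ of degree $m$ on $\Ss_k$ such that $\sigma_T$ generates at $x$.
\end{quote}
The theorem follows from $(*_N)$. Indeed, intersections of strata are unions of strata, so the members of an admissible section agree pointwise on all overlaps. They define a section of $\Oo_P(-mD)$ by Lemma \ref{lem: descent}(2), applied to the identity maps of affine open subsets of $X$ on which $D$ is principal.

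Assume $(*_{k-1})$ and put $V=V_k$.

\medskip

\noindent\textbf{Step 2}. We extend admissible sections to one stratum over $V$.

Choose a stratum $S$ that is minimal with $f(S)=V$. All strata properly contained in $S$ belong to $\Ss_{k-1}$. In particular, $\partial S$ is vertical for the glc crepant log structure $\psi_S\colon(S,B_S,\Mm^S)\to Y_S$. Let $Y'=\psi_S(\partial S)$, with its reduced structure. By Lemma \ref{lem: descent}(2), applied locally on $Y_S$, the restriction to $\partial S$ of an admissible section of degree $m$ on $\Ss_{k-1}$ is the pullback of a section of $\Oo_{Y'}(m)$.

Take $m$ as in $(*_{k-1})$, and so large that $\mathcal I_{Y'}(m)$ is globally generated and $H^1(Y_S,\mathcal I_{Y'}(m))=0$. Let $\Lambda$ be the vector space of pairs $(\sigma,s)$, where $\sigma$ is an admissible section of degree $m$ on $\Ss_{k-1}$ and $s\in H^0(S,\Oo_S(-mD))$ agrees with $\sigma$ on $\partial S$. By the vanishing of $H^1$, every $\sigma$ occurs in such a pair.

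Moreover, at each point of $S$, the section $s$ of some pair in $\Lambda$ generates. Over $Y'$ this follows from $(*_{k-1})$, and elsewhere we use the pairs $(0,s)$ with $s\in H^0(Y_S,\mathcal I_{Y'}(m))$. Since $\Lambda$ is not a finite union of proper subspaces, one pair can be chosen so that $s$ generates at any prescribed finite set of points of $S$.

\medskip

\noindent\textbf{Step 3}. We use the norm to define sections on all strata over $V$.

The variety $Z_S=\Spec H^0(S,\Oo_S)$ is finite over $V$. Let $e$ be the degree of $\Cc(Z_S)/\Cc(V)$ and $\Nm$ its norm. Let $V^\circ\subset V\cap Z^0$ be a dense open set over which $Z_S\to V$ is \'etale. For $(\sigma,s)\in\Lambda$ and $T\in\Ss_k$, put
$$
\tau_T=\begin{cases}\sigma_T^{\,e}&\text{if }T\in\Ss_{k-1},\\ f^*\Nm(s)\in\Cc(T)&\text{if }f(T)=V.\end{cases}
$$
We will show that $\tau=(\tau_T)$ is an admissible section of degree $me$ on $\Ss_k$. Condition (b) holds by construction.

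Let $f(T)=V$, and let $\gamma$ be an arc on $T$ whose generic point lies over $V^\circ$. Every closed point of $T$ is $\gamma(0)$ for such an arc. The generic point of $f\circ\gamma$ lifts to exactly $e$ points of $Z_S(\Omega)$. Lift these to $S(\Omega)$ and extend them, by properness, to arcs $\gamma_1,\dots,\gamma_e$ on $S$. These arcs do not depend on $s$, they satisfy $f\circ\gamma_j=f\circ\gamma$, and
\begin{equation}\label{eq: product}
\gamma^*\tau_T=\prod_{j=1}^e\gamma_j^*s.
\end{equation}
By Lemma \ref{lem: arcs},
\begin{equation}\label{eq: order}
\ord(\gamma^*\tau_T)\geq m\sum_{j=1}^e\ord_{\gamma_j}D=me\ord_\gamma D,
\end{equation}
and equality holds if $s$ generates at $\gamma_1(0),\dots,\gamma_e(0)$. Apply \eqref{eq: order} to an arc transversal to a prime divisor of $T$ at a general point. Since $T$ is normal, we get $\tau_T\in H^0(T,\Oo_T(-meD))$.

\medskip

\noindent\textbf{Step 4}. We check condition (a) and conclude.

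Let $T'\subset T$ be strata in $\Ss_k$. Condition (a) is clear if $T\in\Ss_{k-1}$ or $f(T')=V$. So suppose that $f(T)=V$ and $f(T')=V_i$ with $i<k$, and let $u_i$ be the rational function attached to $\sigma$ by (b). Take a general point $x\in T'$. Then $z=f(x)$ lies in $Z^0$ and in no $V_l\subsetneq V_i$, and $u_i$ is regular at $z$.

Choose $\gamma$ as in Step 3 with $\gamma(0)=x$. By Lemma \ref{lem: pieces}, the connected component of $S\cap f^{-1}(z)$ through $\gamma_j(0)$ meets a stratum $T''\subset S$ with $f(T'')\subset V_i$. By the choice of $z$ we have $f(T'')=V_i$, so $s|_{T''}=\sigma_{T''}=f^*u_i$. The function $s$ is constant on this proper connected component, whence $s(\gamma_j(0))=u_i(z)$ for every $j$. Evaluating \eqref{eq: product} at the closed point gives
$$\tau_T(x)=u_i(z)^e=\tau_{T'}(x).$$
This proves (a), so $\tau$ is admissible.

Finally, let $T\in\Ss_k$ and let $x\in T$ be any closed point. If $T\in\Ss_{k-1}$, choose $(\sigma,s)\in\Lambda$ so that $\sigma_T$ generates at $x$. If $f(T)=V$, choose $\gamma$ with $\gamma(0)=x$, and then $(\sigma,s)\in\Lambda$ so that $s$ generates at all $\gamma_j(0)$; this makes \eqref{eq: order} an equality. In both cases $\tau_T$ generates at $x$, and $(*_k)$ holds.
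\end{proof}

\section{Special termination}\label{sec: special}

The usual proof of special termination needs log minimal models only on the strata, where the induction hypothesis provides them. We include the argument because the standard statements assume more.

\begin{prop}\label{prop: special}
Let $(X,B,\Mm)/Z$ and $A$ be as in Theorem \ref{thm: main}, with $(X,B,\Mm)$ $\Qq$-factorial gdlt of dimension $n$. Let $X=X_1\dashrightarrow X_2\dashrightarrow\cdots$ be an infinite MMP$/Z$ with scaling of $C$ as in Theorem \ref{thm: scaling}, with $\lambda_i\to0$. Then for $i\gg0$ the locus contracted at the $i$-th step is disjoint from $\lfloor B_i\rfloor$.
\end{prop}

\begin{proof}
A subscript $i$ denotes the strict transform on $X_i$, and $L_i=K_{X_i}+B_i+\Mm_{X_i}$. We freely discard finitely many steps. So we may assume that all steps are flips $X_i\to Z_i\leftarrow X_{i+1}$. Let $\Xi_i\subset Z_i$ be the image of the flipping locus. By the negativity lemma, $\overline{L_i}-\overline{L_{i+1}}$ is effective, and on any common model its support is the whole preimage of $\Xi_i$. The number of strata thus never grows, and it drops whenever a stratum maps into $\Xi_i$. We may assume that this never happens.

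Let $S_1\neq X_1$ be a stratum, and let $a_i$ be the log discrepancy function of $(S_i,B_{S_i},\Mm^S)$. Restricting $\overline{L_i}-\overline{L_{i+1}}$, we obtain for every prime divisor $G$ over $S_1$:
\begin{equation}\label{eq: monotone}
a_i(G)\leq a_{i+1}(G),\quad\text{strictly if and only if the center of $G$ maps into $\Xi_i$.}
\end{equation}
We show, by induction on $\dim S_1$, that $S_i$ has no point over $\Xi_i$ for $i\gg0$. This is already known if $S_1$ is a point. By induction, we may assume that $\partial S_i$ has no point over $\Xi_i$ for any $i$. The same then holds for $\partial S_{i+1}$, and $S_i\dashrightarrow S_{i+1}$ identifies neighborhoods of $\partial S_i$ and $\partial S_{i+1}$.

\medskip

\noindent\textbf{Step 1}. For $i\gg0$, no prime divisor $G$ on $S_{i+1}$ maps into $\Xi_i$.

Such a $G$ satisfies $a_1(G)\leq a_i(G)<a_{i+1}(G)\leq1$, and its center on $S_1$ is not contained in $\partial S_1$. Only finitely many divisors have these properties, since the g-pair on $S_1$ is gklt outside $\partial S_1$. Each occurs for only finitely many $i$, because its coefficients $1-a_{i+1}(G)$ decrease strictly along these indices and lie in a fixed DCC set (Subsection \ref{subsec: strata}).

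So we may assume that $S_i\dashrightarrow S_{i+1}$ is a birational contraction taking $B_{S_i}$ to $B_{S_{i+1}}$, for every $i$. By \eqref{eq: monotone}, $S_{i+1}$ is then the ample model of $L_i|_{S_i}$ over $Z_i$.

\medskip

\noindent\textbf{Step 2}. We lift these maps to an MMP with scaling.

Let $\widetilde S_1\to S_1$ be a gdlt modification. Suppose that a crepant $\Qq$-factorial gdlt model $\widetilde S_i\to S_i$ has been constructed. As $(X_i,B_i+A_i,\Mm)$ is crepant to $(X,B+A,\Mm)$, adjunction shows that the g-pair on $\widetilde S_i$ and the pullback of $A_i$ satisfy the hypotheses of Theorem \ref{thm: main}, over $Z$ and over $Z_i$. By Theorem \ref{thm: main}(3), an MMP$/Z_i$ leads to a log minimal model $\widetilde S_{i+1}$. It maps crepantly onto the ample model $S_{i+1}$.

The divisor $L_i+\lambda_iC_i$ is nef$/Z$ and numerically trivial$/Z_i$. So the steps of $\widetilde S_i\dashrightarrow\widetilde S_{i+1}$ are steps of an MMP$/Z$ with scaling of the pullback of $C_i$, with scaling number $\lambda_i$. They carry the pullbacks of $L_i$ and $L_i+\lambda_iC_i$ to those of $L_{i+1}$ and $L_{i+1}+\lambda_iC_{i+1}$, and hence the pullback of $C_i$ to that of $C_{i+1}$. Together they form one MMP$/Z$ with scaling on $\widetilde S_1$, of the kind considered in Theorem \ref{thm: scaling}.

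If this MMP were infinite, then by Theorem \ref{thm: scaling}(1) the g-pair on $\widetilde S_1$ would be pseudo-effective$/Z$ with no log minimal model. This contradicts Theorem \ref{thm: main} in dimension $<n$. Hence $\widetilde S_{i+1}=\widetilde S_i$ and $a_{i+1}=a_i$ for $i\gg0$. By \eqref{eq: monotone}, $S_i$ then has no point over $\Xi_i$.
\end{proof}

\section{Proof of the main theorems}\label{sec: proof}

\begin{prop}\label{prop: A to B}
Theorem \ref{thm: main} in dimension $<n$ implies Theorem \ref{thm: blowup} in dimension $n$.
\end{prop}

\begin{proof}
Take a crepant $\Qq$-factorial gdlt model $(X,\Delta_X,\Mm)\to Z$ on which the $G_i$ appear. They are components of $\Delta_X$. After scaling all $d_i$ by one small factor, we may assume that $A:=\sum d_iG_i\leq\Delta_X$. Put $B=\Delta_X-A$ and $P=\lfloor B\rfloor$.

\medskip

\noindent\textbf{Step 1}. We choose a model from which to scale.

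For $0<t\leq1$ the g-pair $(X,B-tP,\Mm)$ is gklt, and its log canonical divisor is equivalent over $Z$ to $-(A+tP)$. By Theorem \ref{thm: klt}(3), for each $j\geq1$ there are numbers $0<t_j<t_j'<1/j$ and a birational contraction $X\dashrightarrow X^j$ that is a log minimal model for both $t=t_j$ and $t=t'_j$. Only the finitely many divisors exceptional over $Z$ can be contracted. Passing to a subsequence, we may assume that all $X^j$ are isomorphic in codimension one. A superscript $j$ denotes the strict transform on $X^j$.

The g-pair $(X^1,B^1+A^1,\Mm)$ is crepant to $(Z,\Delta,\Mm)$. So $(X^1,B^1,\Mm)$ is glc, and $\Supp A^1$ contains none of its glc centers. Let $g\colon(Y_1,B_1,\Mm)\to X^1$ be a gdlt modification of $(X^1,B^1,\Mm)$, and put
$$A_1=g^*A^1,\qquad Q_1=g^*P^1.$$
Then $A_1$ is the strict transform of $A^1$, and $(Y_1,B_1+A_1,\Mm)$ is crepant to $(Z,\Delta,\Mm)$. Also $\Supp Q_1=\lfloor B_1\rfloor$, because $(X^1,B^1-t_1P^1,\Mm)$ is gklt.

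\medskip

\noindent\textbf{Step 2}. We make $-A_1$ nef.

By Theorem \ref{thm: klt}(1), $-(A_1+t_1'Q_1)$ is semi-ample$/Z$. Put $c=t_1/(t_1'-t_1)$ and choose a general $0\leq C\sim_{\Rr,Z}-c(A_1+t_1'Q_1)$ with $(Y_1,B_1+C,\Mm)$ glc. Then
$$K_{Y_1}+B_1+\lambda C+\Mm_{Y_1}\sim_{\Rr,Z}-(1+c\lambda)\bigl(A_1+t(\lambda)Q_1\bigr),\qquad t(\lambda)=\frac{c\lambda t_1'}{1+c\lambda}.$$
This divisor is nef$/Z$ for $\lambda=1$, as $t(1)=t_1$. Run a $(K_{Y_1}+B_1+\Mm_{Y_1})$-MMP$/Z$ with scaling of $C$. The ray $R$ contracted at the $i$-th step satisfies $A_i\cdot R>0=(A_i+t(\lambda_i)Q_i)\cdot R$. Thus $Q_i\cdot R<0$, and the contracted locus lies in $\lfloor B_i\rfloor$.

Suppose that the MMP is infinite. Then $\lim\lambda_i>0$ by Proposition \ref{prop: special}. So for small $\lambda>0$ it is also an MMP with scaling for the gklt g-pair $(Y_1,B_1-t(\lambda)Q_1,\Mm)$, contrary to Theorem \ref{thm: klt}(2). Hence it ends with a model $Y$. Let $A_Y,B_Y,Q_Y$ be the strict transforms on $Y$. There is $\epsilon>0$ such that, for $0\leq t\leq\epsilon$,
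\begin{equation}\label{eq: nef}
-(A_Y+tQ_Y)\text{ is nef}/Z\quad\text{and}\quad\overline{A_Y+tQ_Y}\geq\overline{A^1+tP^1}.
\end{equation}

Each component of $A_Y$ is some $G_i$, with coefficient $d_i$. Moreover, if $t_j\leq\epsilon$, then
$$\overline{A_Y+t_jQ_Y}\ \geq\ \overline{A^j+t_jP^j}\ \geq\ \overline{A+t_jP}.$$
The second inequality holds since $X^j$ is a log minimal model. The first holds at the prime divisors on $X^j$ by \eqref{eq: nef}, since these are also the prime divisors on $X^1$. It then holds everywhere by the negativity lemma. Letting $j\to\infty$, we get $\mult_{G_i}A_Y\geq d_i$ for every $i$.

\medskip

\noindent\textbf{Step 3}. We show that $-A_Y$ is semi-ample$/Z$.

Put $\Delta_Y=B_Y+A_Y$ and $P_Y=\lfloor B_Y\rfloor=\Supp Q_Y$. Consider the pairs $(A',Q')$ of effective divisors supported in $\Supp A_Y$ and $P_Y$ respectively, such that $-A'$ and $-(A'+Q')$ are nef$/Z$. By Theorem \ref{thm: cone}, they form a rational polyhedral cone. Its member $(A_Y,\epsilon Q_Y)$ is therefore a positive combination of rational members $(A',Q')$ with $\Supp A'=\Supp A_Y$ and $\Supp Q'=P_Y$. It suffices to show that each such $-A'$ is semi-ample$/Z$. We may assume that $Z$ is affine and, after scaling, that $A'+Q'\leq\Delta_Y$.

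Let $B'=\Delta_Y-A'$. The g-pair $(Y,B',\Mm)$ has no glc center in $\Supp A'$ and equals $(Y,B_Y,\Mm)$ elsewhere. So it is gdlt with $\lfloor B'\rfloor=P_Y$, and both $(Y,B'-Q',\Mm)$ and $(Y,B'-P_Y,\Mm)$ are gklt. For sufficiently divisible $m>0$ we obtain three facts.
\begin{itemize}
\item By Theorem \ref{thm: klt}(1), $-m(A'+Q')$ is base-point-free. Hence $-mA'$ has no base point outside $P_Y$.
\item By Theorem \ref{thm: boundary}, $\Oo_{P_Y}(-mA')$ is globally generated.
\item The divisor $(-mA'-P_Y)-(K_Y+B'-P_Y+\Mm_Y)\sim_{\Rr,Z}-(m-1)A'$ is nef$/Z$. By Theorem \ref{thm: klt}(4), every section of $\Oo_{P_Y}(-mA')$ lifts to $Y$.
\end{itemize}
Thus $-mA'$ is base-point-free.

The birational contraction over $Z$ defined by $-A_Y$ pulls the pushforward of $A_Y$ back to $A_Y$. Its target and this pushforward satisfy (1)--(3) of Theorem \ref{thm: blowup}.
\end{proof}

\begin{prop}\label{prop: B to A}
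Theorem \ref{thm: blowup} in dimension $\leq n$ implies Theorem \ref{thm: main} in dimension $n$.
\end{prop}

\begin{proof}
Passing to the Stein factorization, we may assume that $f\colon X\to Z$ is a contraction. If $\Supp A$ is not vertical, then $K_X+B+\Mm_X\sim_{\Rr,Z}-A$ is not pseudo-effective$/Z$. Theorem \ref{thm: scaling} then gives (3) and, on a gdlt modification, a Mori fiber space; (2) is vacuous. So assume that $\Supp A$ is vertical. It is enough to construct one log minimal model with semi-ample$/Z$ log canonical divisor. Then (2) holds because log minimal models are crepant to each other, and (3) holds by Theorem \ref{thm: scaling}.

Write $A=\sum\alpha_jA_j$, with distinct prime divisors $A_j$ and $\alpha_j>0$. Let $G_1,\dots,G_r$ be the distinct divisors among the $G(A_j)$, and put
$$d_i=\max\{\alpha_j/e_{A_j}\mid G(A_j)=G_i\}.$$
Theorem \ref{thm: cbf}, applied to $(X,B+A,\Mm)\to Z$, gives a glc g-pair on $Z$ for which every $G_i$ has log discrepancy $<1$. Let $Y\to Z$ and $D$ be given by Theorem \ref{thm: blowup}.

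Choose a log resolution $p\colon X'\to X$ of $(X,B+A)$ such that $\Mm$ descends to $X'$ and $h\colon X'\to Y$ is a morphism. Put $B'=p_*^{-1}B+\Exc(p)$. Then $K_{X'}+B'+\Mm_{X'}=p^*(K_X+B+\Mm_X)+F$ with $F\geq0$ exceptional over $X$, so
$$K_{X'}+B'+\Mm_{X'}\sim_{\Rr,Z}-h^*D+E,\qquad E:=(h^*D-p^*A)+F.$$
The divisor $h^*D-p^*A$ is anti-nef$/X$, and its pushforward to $X$ is effective because $\mult_{G_i}D\geq d_i$. By the negativity lemma it is effective. Hence $E\geq0$.

We claim that every prime divisor $G$ on $Y$ is the image of a prime divisor not contained in $\Supp E$. If $G\subset\Supp D$, then $G$ is some $G_i$ with coefficient $d_i$, and we take the strict transform of an $A_j$ that attains the maximum defining $d_i$. If $G\not\subset\Supp D$, then $G$ is not exceptional over $Z$, since $D$ is negative on every curve contracted by $Y\to Z$. In this case we take the strict transform of a prime divisor on $X$ that maps onto the image of $G$ in $Z$.

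On a general fiber of $h$, the divisor $E$ agrees with $F$ and is exceptional over the corresponding fiber of $f$. So there it equals the negative part of its own Nakayama--Zariski decomposition \cite[Chapter III, \S5]{Nak04}. Hence, for an ample divisor $H$ and small $\delta>0$, the horizontal components of $E$ lie in the stable base locus of $E+\delta H$ over $Y$. By Theorem \ref{thm: scaling}(2), finitely many steps of a $(K_{X'}+B'+\Mm_{X'})$-MMP$/Y$ with scaling of $H$ contract them.

These steps contract only components of $E$. By the claim, the strict transform of $E$ is now very exceptional over $Y$. Theorem \ref{thm: very exc} continues the MMP to a model $h''\colon(X'',B'',\Mm)\to Y$ with
$$K_{X''}+B''+\Mm_{X''}\sim_{\Rr,Z}-h''^*D,$$
which is semi-ample$/Z$. This g-pair is $\Qq$-factorial gdlt, and $B''$ is the strict transform of $B$ plus the divisors exceptional over $X$. The log discrepancy of each divisor on $X$ that was contracted has increased. So it is the required log minimal model of $(X,B,\Mm)/Z$.
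\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: blowup}]
Both theorems are trivial in dimension $0$. Propositions \ref{prop: A to B} and \ref{prop: B to A} give the inductive step.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: flip}]
Let $f\colon X\to Z$ be a flipping contraction of $(X,B,\Mm)$. Choose a general $0\leq A\sim_{\Rr,Z}-(K_X+B+\Mm_X)$, so that $(Z,f_*(B+A),\Mm)$ is glc. Apply Theorem \ref{thm: blowup} to the components of $f_*A$ and their coefficients. The exceptional locus of $Y\to Z$ lies in $\Supp D$, and no component of $D$ is exceptional. So $Y\to Z$ is small and $D$ is the strict transform of $A$. If $B_Y$ is the strict transform of $B$, then $K_Y+B_Y+\Mm_Y\sim_{\Rr,Z}-D$ is ample$/Z$, and $Y\to Z$ is the flip.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bir12]{Bir12} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

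\bibitem[Bir24]{Bir24} C. Birkar, \emph{On connectedness of non-klt loci of singularities of pairs}, J. Differential Geom. \textbf{126} (2024).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16} C. Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem[Fil20]{Fil20} S. Filipazzi, \emph{On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{21} (2020), 1187--1221.

\bibitem[FS23]{FS23} S. Filipazzi and R. Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma \textbf{11} (2023), e33.

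\bibitem[Fuj00]{Fuj00} O. Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem[Fuj07]{Fuj07} O. Fujino, \emph{Special termination and reduction to pl flips}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007, 63--75.

\bibitem[FG14]{FG14} O. Fujino and Y. Gongyo, \emph{Log pluricanonical representations and the abundance conjecture}, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem[HaL23]{HaL23} C. D. Hacon and J. Liu, \emph{Existence of flips for generalized lc pairs}, Camb. J. Math. \textbf{11} (2023), 795--828.

\bibitem[HX13]{HX13} C. D. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[HL22]{HL22} J. Han and Z. Li, \emph{Weak Zariski decompositions and log terminal models for generalized pairs}, Math. Z. \textbf{302} (2022), 707--741. Numbering as in arXiv:1806.01234.

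\bibitem[Has19]{Has19} K. Hashizume, \emph{Remarks on special kinds of the relative log minimal model program}, Manuscripta Math. \textbf{160} (2019), 285--314.

\bibitem[Has22]{Has22} K. Hashizume, \emph{Iitaka fibrations for dlt pairs polarized by a nef and log big divisor}, Forum Math. Sigma \textbf{10} (2022), e85.

\bibitem[HuL26]{HuL26} Z. Hu and J. Liu, \emph{Existence of the minimal model program for log canonical generalized pairs}, arXiv:2603.03817.

\bibitem[JLX22]{JLX22} J. Jiao, J. Liu, and L. Xie, \emph{On generalized lc pairs with b-log abundant nef part}, Front. Math. (2025); arXiv:2202.11256.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

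\bibitem[Lan26]{Lan26} A. Landi, \emph{Finite generation of relative log canonical algebras of semi-dlt pairs}, arXiv:2609.36018.

\bibitem[LX23]{LX23} J. Liu and L. Xie, \emph{Semi-ampleness of NQC generalized log canonical pairs}, Adv. Math. \textbf{427} (2023), 109126.

\bibitem[LX25]{LX25} J. Liu and L. Xie, \emph{Relative Nakayama--Zariski decomposition and minimal models of generalized pairs}, Peking Math. J. \textbf{8} (2025).

\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

\end{thebibliography}

\end{document}
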